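\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{nremark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{^{-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Free subgroups in Burau specializations]{Free subgroups in specializations of the 4-strand Burau representation}
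\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witzel and Zaremsky showed that two Burau matrices $f$ and $k$ have powers $f^m$ and $k^n$ generating a free group whenever $m,n\ge3$. We prove that this remains true when the variable is specialized to any complex number of modulus at least $5$, or to any non-zero algebraic number that is not a unit. In this form the range of exponents is exact: if $m\le2$ or $n\le2$, then the group has torsion at a dense set of real values and at a dense set of complex values. In particular the Burau representation of $B_4$, unlike that of $B_3$, is unfaithful on a dense subset of $\C$. We also show that $3$ is a threshold in positive characteristic.
\end{abstract}

\maketitle

The reduced Burau representation of the braid group $B_4$ is governed by two matrices $f,k\in\SL_3(\Z[t,t\I])$, written out in Section~\ref{sec:matrices}. It is injective exactly when they generate a free group of rank $2$ \cite[Theorem~3.19]{Bir74}. Building on \cite{AFN02}, Witzel and Zaremsky \cite{WZ15} proved that $f^m$ and $k^n$ generate such a group for $m,n\ge3$, and that they still do modulo every prime. Other proofs for the cubes appear in \cite{BT18,BBT19}; the second of these also credits Moran \cite{Mor91}. In characteristic $0$, the preprint \cite{JA22} treats the squares, and Bharathram, Birman and Brendle \cite{BBB26} have recently announced that the representation is faithful, which covers all exponents. Modulo $2$, $3$ and $5$ it is unfaithful \cite{CL97,CL98,GWY23}.

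These statements concern an indeterminate $t$, and they give no information once $t$ is replaced by an algebraic number. On three strands, faithfulness survives at every complex value outside a fixed annulus \cite{MOV23}; see \cite{Sch20} for real values. On four strands some particular unfaithful values are known \cite{Big99,Sch20}, but one could hope to strengthen \cite{BBB26} in the same way. We determine the exponents for which such a strengthening holds. For a field $K$ and $\tau\in K^\times$ let
\[
H_{m,n}(\tau)=\langle f(\tau)^m,k(\tau)^n\rangle\le\SL_3(K).
\]

\begin{ntheorem}
Let $m,n\ge1$ and put $\beta=\min(m,n)$.
\begin{enumerate}
\item[(A)] Suppose $\beta\ge3$. Let $K$ be a field with an absolute value, and let $\tau\in K$ with $|\tau|>1$. If the absolute value is archimedean, assume that $|\tau|\ge5$ or that $|\tau|^{\beta-2}\ge13$. Then $H_{m,n}(\tau)$ is a discrete, undistorted free group of rank $2$.
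\item[(B)] Suppose $\beta\le2$, and let $K$ be a local field of characteristic $0$. The algebraic numbers $\tau$ for which $H_{m,n}(\tau)$ has an element of order $3$ are dense in $\{\tau\in K: |\tau|>1\}$. So are those for which it is not discrete.
\item[(C)] Let $K=\F_p((t\I))$. For $p=2$, the group $H_{m,n}(t)$ is an undistorted free group of rank $2$ if and only if $\beta\ge3$. For odd $p$, it has a non-dense orbit in $\PP^2(K)$ if and only if $\beta\ge3$.
\end{enumerate}
\end{ntheorem}

The theorem of \cite{WZ15} is the freeness assertion of (A) over $\Q(t)$ and $\F_p(t)$. Over an arbitrary field, (A) leaves few exceptions.

\begin{corollary}\label{cor:fields}
Let $m,n\ge3$, let $K$ be any field, and let $\tau\in K^\times$ not be a root of unity. Then $H_{m,n}(\tau)$ is free of rank $2$, except possibly if $K$ has characteristic $0$ and $\tau$ is an algebraic unit whose conjugates all lie in the annulus $1/5<|z|<5$. There are finitely many such units of each degree $D$, and they are not exceptions once $m,n\ge15D+2$.
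\end{corollary}

Parts (B) and (C) supply a converse.

\begin{corollary}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item $m,n\ge3$.
\item $H_{m,n}(\tau)$ is free of rank $2$ for all complex $\tau$ with $|\tau|\ge5$.
\item It is free of rank $2$ for all $\tau$ in some non-empty open subset of $\R^\times$ or $\C^\times$.
\item It is free of rank $2$ for every non-zero algebraic number $\tau$ that is not a unit.
\item For every field $F$, the group $H_{m,n}(t)$ is an undistorted free group of rank $2$ over $F((t\I))$.
\end{enumerate}
\end{corollary}

The case $m=n=1$ shows that faithfulness on four strands does not extend to any open set of parameters.

\begin{corollary}\label{cor:burau}
The complex numbers at which the reduced Burau representation of $B_4$ is unfaithful are dense in $\C$, and the real ones are dense in $\R$.
\end{corollary}

The non-archimedean half of (A) is a version in the projective plane of the ping-pong in \cite{WZ15}, and it is close to the leading term computations of \cite{BT18,BBT19}. The main new ingredient is the construction behind (B) and (C). One corner entry of $k^2$ is zero. As a result, certain long words in $f^m$ and $k^2$ converge after rescaling to matrices of rank $2$, and among these limits are unipotent maps of a plane. Composing them, we can insert an arbitrary polynomial in $t^{\pm m}$ with non-negative integer coefficients into the leading term of a trace. Passing from zeros of a leading term to a dense set of actual zeros is a familiar device; compare \cite{Sok04}.

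\begin{nremark}
We do not decide whether $H_{m,n}(t)$ is free in characteristic $p$ when $\beta\le2$. In particular we do not settle faithfulness of the Burau representation modulo primes $p\ge7$. Part (C) shows only that conclusions which accompany the ping-pong proof become false there. Nothing below depends on \cite{BBB26} or \cite{JA22}.
\end{nremark}

Section~\ref{sec:background} collects general facts. Section~\ref{sec:matrices} treats the symmetries of $f$ and $k$ and the limits just mentioned. Part (A) is proved in Section~\ref{sec:pong}, and the remaining statements in Section~\ref{sec:small}.

\section{Norms, reflections and zeros}\label{sec:background}

\textbf{Distortion.} Let $K$ be a field with an absolute value. For a vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry. For a reduced word $w$ in $f^m$ and $k^n$, let $|w|$ be its length in the letters $f^{\pm1},k^{\pm1}$. We call $H_{m,n}(\tau)$ an \emph{undistorted free group of rank $2$} if there are $C>0$ and $\lambda>1$ such that
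\[
\|w(\tau)\|\ge C\lambda^{|w|}\quad\text{for all reduced words } w .
\]
Then only finitely many words land in any bounded set. Since a free group has no non-trivial finite subgroup, $H_{m,n}(\tau)$ is indeed free of rank $2$, and it is discrete. Over $F((t\I))$ the condition says that the free group is quasi-isometrically embedded in the euclidean building by an orbit map.

\medskip

\textbf{Reflections.} A \emph{reflection} is a $3\times3$ matrix $I-v\alpha$, where $v$ is a column, $\alpha$ is a row, and $\alpha v=2$. It has square $I$ and determinant $-1$.

\begin{observation}[Products of two reflections]\label{obs:refl}
The product of reflections $I-v\alpha$ and $I-v'\alpha'$ has characteristic polynomial
\[
(x-1)(x^2-\mu x+1),\qquad\text{where }\ \mu=(\alpha v')(\alpha'v)-2 .
\]
\end{observation}

\begin{proof}
The product fixes the non-zero subspace $\ker\alpha\cap\ker\alpha'$. Its determinant is $1$ and its trace is $3-2-2+(\alpha v')(\alpha'v)$.
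\end{proof}

\textbf{Simple zeros.} A local field of characteristic $0$ is $\R$, $\C$, or a finite extension of some $\Q_p$. We use the following form of Rouch\'e's theorem.

\begin{lemma}[Simple zeros persist]\label{lem:rouche}
Let $K$ be a local field of characteristic $0$, and let $\tau\in K^\times$ be a simple zero of $\phi\in K[t,t\I]$. Suppose that $\phi_j\in K[t,t\I]$ converge to $\phi$ uniformly on a disc about $\tau$ in $\overline K$. Then for large $j$ there are simple zeros $\tau_j\in K$ of $\phi_j$ with $\tau_j\to\tau$.
\end{lemma}

\begin{proof}
On a sufficiently small disc about $\tau$, the linear term dominates the expansion of $\phi$ in powers of $t-\tau$. For large $j$ the function $\phi_j$ therefore has exactly one zero in that disc, counted with multiplicity. This is Rouch\'e's theorem in the archimedean case, and follows from the Newton polygon otherwise. The disc is Galois invariant, so the zero lies in $K$.
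\end{proof}

\section{The two matrices and their degenerations}\label{sec:matrices}

Put
\[
a=1+t,\qquad c=t\I+1+t,\qquad d=t^{-2}+t\I+1+t .
\]
Then $ad=c^2-1$, and each of $a,c,d$ vanishes only at roots of unity. The matrices of \cite[Section~2]{WZ15} are
\[
f=\begin{pmatrix}t&0&0\\0&1&0\\0&0&t\I\end{pmatrix},\qquad
k=\begin{pmatrix}0&-a&-c\\0&c&d\\1&0&0\end{pmatrix}.
\]
As explained there, the Burau matrices of two braids become $f\I$ and $k$ after replacing $t$ by $-t$ and conjugating simultaneously over $\Q(t)$.

\subsection{Symmetries}

Write $\eps=t\I$ and let
\[
J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
s=\frac1{1-\eps}\begin{pmatrix}1&1&\eps\\-(1+\eps^2)&-(1+\eps)&-(1+\eps^2)\\\eps&1&1\end{pmatrix}.
\]
Up to the scalar factor, $s$ is the conjugating matrix of \cite{WZ15}. Matrix multiplication gives
\begin{equation}\label{eq:rel}
ks=sf,\qquad s^2=-J,\qquad JfJ=f\I,\qquad JkJ=k\I .
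\end{equation}
In particular $J$ commutes with $s$.

\begin{lemma}\label{lem:sym}
The group $H_{m,n}(\tau)$ is conjugate to $H_{m,n}(\tau\I)$. If $\tau\ne1$, it is also conjugate to $H_{n,m}(\tau)$. Both conjugations take the given generators to the given generators or their inverses.
\end{lemma}

\begin{proof}
With $P=\diag(1,\tau,1)$ we have $f(\tau\I)=Pf(\tau)\I P\I$ and $k(\tau\I)=Pk(\tau)P\I$. By \eqref{eq:rel} we have $s\I ks=f$ and $s\I fs=s^{-2}ks^2=k\I$.
\end{proof}

Since also $H_{m,2}\le H_{m,1}$, it will be enough to treat $n=2$ when $\beta\le2$. Fix $m\ge1$ and set
\[
H=\langle f^m,k^2\rangle,\qquad \widehat H=\langle H,J\rangle=H\cup HJ ,
\]
viewed as matrix groups over $\Z[t,t\I]$. The elements of $\widehat H$ with determinant $1$ are those of $H$. We compute
\begin{equation}\label{eq:M}
k^2=\begin{pmatrix}-c&-ac&-ad\\d&c^2&cd\\0&-a&-c\end{pmatrix},\qquad
M:=Jk^2=\begin{pmatrix}0&-a&-c\\d&c^2&cd\\-c&-ac&-ad\end{pmatrix}.
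\end{equation}
Both $M$ and $J$ are reflections. Namely $M=I-v\alpha$ and $J=I-v_0\alpha_0$, where
\[
v=(1,-d,c)^T,\quad \alpha=(1,a,c),\quad v_0=(1,0,-1)^T,\quad \alpha_0=(1,0,-1).
\]

\subsection{A limit of rank two}

For a positive multiple $N$ of $m$ let $\theta_N=f^NMf^N\in\widehat H$, and write $y=t^{-N}$. Then
\begin{align*}
y\,\theta_N&=\begin{pmatrix}0&-a&-cy\\d&c^2y&cdy^2\\-cy&-acy^2&-ady^3\end{pmatrix},\\
y^2\theta_N\I&=\begin{pmatrix}0&-ay^3&-cy^2\\dy^3&c^2y^2&cdy\\-cy^2&-acy&-ad\end{pmatrix}.
\end{align*}
We regard the right hand sides as polynomials in an independent variable $y$. Their constant terms are $\Theta$ and $-ad\,E$, where
\[
\Theta=\begin{pmatrix}0&-a&0\\d&0&0\\0&0&0\end{pmatrix},\qquad E=\diag(0,0,1).
\]
With $\Pi=\diag(1,1,0)$ we have
\begin{equation}\label{eq:unip}
\Theta^2=-ad\,\Pi,\qquad
\Pi M\Theta=-ad\begin{pmatrix}1&0&0\\-c^2/a&1&0\\0&0&0\end{pmatrix},\qquad
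EME=-ad\,E .
\end{equation}

Call a Laurent polynomial \emph{admissible} if it has the form $R=t^{b_1}+\dots+t^{b_A}$ with $A\ge1$ and all $b_i\in m\Z$. Repetitions are allowed. Given such an $R$, define
\[
g_N=\theta_N^2\prod_{i=1}^A\bigl(f^{-b_i}M\theta_Nf^{b_i}\bigr),\qquad h_N=M\,g_NJg_N\I .
\]
The element $h_N$ lies in $\widehat H$ and is a product of two reflections. Hence it lies in $H$, and its characteristic polynomial has the form $(x-1)(x^2-\mu_Nx+1)$ with $\mu_N\in\Z[t,t\I]$.

\begin{proposition}[The leading term]\label{prop:lead}
There is $\Psi\in\Z[t,t\I][y]$, independent of $N$, such that
\[
t^{-3(A+2)N}\mu_N=\Psi(t,t^{-N})\quad\text{and}\quad
\Psi(t,0)=-c\,(-ad)^{3A+3}\,(1-c^2R).
\]
\end{proposition}

\begin{proof}
By Observation~\ref{obs:refl},
\[
\mu_N=(\alpha g_Nv_0)(\alpha_0g_N\I v)-2 .
\]
The word $g_N$ has $A+2$ factors $\theta_N$. So $y^{A+2}g_N$ and $y^{2(A+2)}g_N\I$ are polynomials in $y$ whose coefficients do not depend on $N$. This defines $\Psi$, and it remains to find the two constant terms.

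The constant term of $y^{A+2}g_N$ is $-ad\,\Pi\prod_i(f^{-b_i}M\Theta f^{b_i})$. As $\Theta=\Theta\Pi$ and $\Pi$ commutes with $f$, we may replace each $M\Theta$ by $\Pi M\Theta$. The conjugation by $f^{b_i}$ multiplies the $(2,1)$ entry of that matrix by $t^{b_i}$. By \eqref{eq:unip} the constant term is therefore
\[
(-ad)^{A+1}\begin{pmatrix}1&0&0\\-c^2R/a&1&0\\0&0&0\end{pmatrix}.
\]
Multiplying by $\alpha$ on the left and $v_0$ on the right gives $(-ad)^{A+1}(1-c^2R)$.

The constant term of $y^{2(A+2)}g_N\I$ is a product of $A$ matrices $-ad\,f^{-b_i}EMf^{b_i}$, followed by $(ad)^2E$. Since $f^{-b}EMf^bE=EME=-ad\,E$, it equals $(ad)^{2A+2}E$. Finally $\alpha_0Ev=-c$. The product of the two contributions is as claimed.
\end{proof}

\section{Ping-pong}\label{sec:pong}

In this section we assume the hypotheses of (A) and evaluate all matrices at $\tau$. Put $r=|\tau|\I<1$. Let $\Omega^+$ be the set of non-zero $u\in K^3$ satisfying
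\begin{align*}
\max(|u_2|,|u_3|)&<r|u_1| &&\text{in the non-archimedean case,}\\
|u_2|+|u_3|&\le\tfrac r2|u_1| &&\text{in the archimedean case,}
\end{align*}
and let $\Omega=\Omega^+\cup J\Omega^+$.

\begin{lemma}[Invariant cones]\label{lem:cone}
If $u\in\Omega$ and $|b|\ge\beta$, then $f^bs^{\pm1}u\in\Omega$ and
\[
\|f^bs^{\pm1}u\|\ge|\tau|^{|b|/8}\,\|u\| .
\]
\end{lemma}

\begin{proof}
The matrix $J$ preserves $\Omega$ and the norm, commutes with $s$, and inverts $f$. Moreover $s\I=-sJ$. So it suffices to consider $f^bsu$ with $u=(1,Y,Z)\in\Omega^+$ and $b$ of either sign. We have $(1-\eps)su=(x_1,x_2,x_3)$, where
\begin{gather*}
x_1=1+Y+\eps Z,\qquad x_3=\eps+Y+Z,\\
x_2=-(1+\eps^2)(1+Z)-(1+\eps)Y .
\end{gather*}
The matrix $f^b$ fixes $x_2$. It multiplies one of $x_1,x_3$ by $\tau^{|b|}$, giving what we call the expanded coordinate, and the other by $\tau^{-|b|}$.

In the non-archimedean case $|x_1|=|x_2|=1$ and $|x_3|=r$. The expanded coordinate has absolute value at least $r^{1-|b|}$, and the other two have absolute value at most $1$. Since $|b|\ge3$ we have $1<r\cdot r^{1-|b|}$, so the image lies in $\Omega$. Since $|1-\eps|=1$, its norm is at least $r^{1-|b|}\ge r^{-|b|/8}$.

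In the archimedean case $|x_1|$ and $|x_3|$ lie between $r/2$ and $1+r/2$, while $|x_2|\le1+r/2+3r^2/2$. The expanded coordinate has absolute value at least $r^{1-|b|}/2$. So the image lies in $\Omega$ provided that
\[
1+\tfrac r2+\tfrac32r^2+r^{|b|}\bigl(1+\tfrac r2\bigr)\le\tfrac14r^{2-|b|}.
\]
If $r\le1/5$, the left side is less than $1.17$ and the right side is at least $5/4$. If $r^{\beta-2}\le1/13$, the left side is at most $3+3/26$ and the right side is at least $13/4$. In both cases $r^{2-|b|}\ge5$, and hence $4\le r^{7(2-|b|)/8}$ because $4^8<5^7$. As $|1-\eps|\le2$, the norm of $f^bsu$ is at least $r^{1-|b|}/4\ge r^{-|b|/8}$.
\end{proof}

\begin{proof}[Proof of part (A)]
Let $w$ be a non-empty reduced word, with syllable exponents $b_1,\dots,b_j$ read from the right. Its $i$th syllable is $q_if^{b_i}q_i\I$, where $q_i$ is alternately $I$ and $s$. Let $q_0$ be the element of $\{I,s\}$ other than $q_1$. Then
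\begin{equation}\label{eq:word}
q_j\I wq_0=(f^{b_j}s^{\pm1})\cdots(f^{b_1}s^{\pm1}).
\end{equation}
Apply this to $e_1\in\Omega$. Lemma~\ref{lem:cone} gives $\|q_j\I wq_0e_1\|\ge|\tau|^{|w|/8}$. Hence $\|w\|\ge C|\tau|^{|w|/8}$, with $C>0$ depending only on $\tau$.
\end{proof}

\section{Exponents below three}\label{sec:small}

We return to the notation $H$, $\widehat H$, $\theta_N$, $h_N$ of Section~\ref{sec:matrices}.

\subsection{Characteristic zero}

Let $K$ be a local field of characteristic $0$.

\begin{lemma}[Zeros of the leading terms]\label{lem:dense}
As $R$ ranges over the admissible polynomials, the simple zeros of $1-c^2R$ in $K$ are dense in $\{\tau\in K:|\tau|>1\}$.
\end{lemma}

\begin{proof}
Let $|\tau|>1$, and suppose first that $K$ is $\R$ or $\C$. Let $L$ run through the positive multiples of $2m$, and take
\[
R=A_Lt^{-L},\qquad A_L=\bigl\lceil\,|\tau^L/c(\tau)^2|\,\bigr\rceil .
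\]
The modulus of $A_Lc(\tau)^2\tau^{-L}$ tends to $1$. So these numbers have logarithms $w_L$ that remain bounded, and we may take $w_L$ real if $\tau$ is real. For small complex $z$ write $t=\tau e^z$ and $c(t)=c(\tau)e^{\psi(z)}$, with $\psi$ holomorphic and $\psi(0)=0$. Then
\[
c^2R=e^{-L\chi_L(z)},\qquad \chi_L(z)=z-\frac{2\psi(z)+w_L}{L}.
\]
The functions $\chi_L$ converge to $z$ uniformly near $0$. For large $L$, Rouch\'e's theorem gives a unique zero $z_L$ of $\chi_L$ near $0$. It is simple, it tends to $0$, and by uniqueness it is real if $\tau$ is real. Thus the points $\tau e^{z_L}\in K$ are simple zeros of $1-c^2R$ converging to $\tau$.

Now let $K$ be a finite extension of $\Q_p$. There are finitely many proper intermediate fields, each closed and nowhere dense, and $t\mapsto t^m$ is an open map on $K^\times$. After a small change of $\tau$ we may therefore assume that $\xi=\tau^{-m}$ generates $K$ over $\Q_p$. The ring $\Z_p[\xi]$ is then open in $K$. Since $|\xi|<1$, it follows that $\Z_p[\xi,\xi\I]=K$. So some $R_0\in\Z_p[t^m,t^{-m}]$ satisfies $c(\tau)^2R_0(\tau)=1$.

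Let $\varphi$ be the minimal polynomial of $\xi$. It has coefficients in $\Z_p$, and $\tau$ is a simple zero of $\varphi(t^{-m})$. Adding $\varphi(t^{-m})$ to $R_0$ if necessary, we can arrange that $\tau$ is a simple zero of $1-c^2R_0$. Now approximate the finitely many non-zero coefficients of $R_0$ by positive integers, which are dense in $\Z_p$. The resulting polynomials are admissible, and Lemma~\ref{lem:rouche} finishes the proof.
\end{proof}

\begin{proposition}[Prescribing eigenvalues]\label{prop:eigen}
Let $\mu\in\Q$. The algebraic numbers $\tau$ for which $H_{m,2}(\tau)$ has an element with characteristic polynomial $(x-1)(x^2-\mu x+1)$ are dense in $\{\tau\in K:|\tau|>1\}$.
\end{proposition}

\begin{proof}
Let $\tau_0\in K$ be a simple zero of $1-c^2R$ with $R$ admissible and $|\tau_0|>1$. By Lemma~\ref{lem:dense} it suffices to approximate such points. Form $h_N$ and $\Psi$ from $R$. Since $a,c,d$ do not vanish at $\tau_0$, Proposition~\ref{prop:lead} shows that $\tau_0$ is a simple zero of $\Psi(t,0)$. The Laurent polynomials
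\[
t^{-3(A+2)N}(\mu_N-\mu)=\Psi(t,t^{-N})-\mu t^{-3(A+2)N}
\]
converge to $\Psi(t,0)$ uniformly on a small disc about $\tau_0$, because $|t|$ is bounded away from $1$ there. By Lemma~\ref{lem:rouche} they have simple zeros $\tau_N\in K$ tending to $\tau_0$. Their coefficients are rational, so $\tau_N$ is algebraic. The element $h_N(\tau_N)$ has the required characteristic polynomial.
\end{proof}

\begin{proof}[Proof of part (B)]
By Lemma~\ref{lem:sym} we may assume $n\le2$, so that $H_{m,n}(\tau)$ contains $H_{m,2}(\tau)$. Proposition~\ref{prop:eigen} with $\mu=-1$ yields an element with characteristic polynomial $x^3-1$, and such an element has order $3$.

For the second assertion take $\mu=1/2$ if $K$ is archimedean, and $\mu=3$ otherwise. The three eigenvalues are then distinct and have absolute value $1$, and two of them are not roots of unity. So the element generates a bounded infinite subgroup, and the group is not discrete.
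\end{proof}

\subsection{Positive characteristic}

Now let $K=\F_p((t\I))$, and regard $H$ and $\widehat H$ as groups of matrices over $K$.

\begin{proposition}[Distortion modulo $2$]\label{prop:two}
If $p=2$, then $H_{m,2}(t)$ is not an undistorted free group of rank $2$.
\end{proposition}

\begin{proof}
Let $w_N=f^Nk^2f^{-N}k^2$, where $N$ is a positive multiple of $m$. From \eqref{eq:M} we read off, over $\Z[t,t\I]$, that
\[
\tr w_N=c^4+2c^2-2acd\,(t^N+t^{-N}).
\]
The matrix $Jw_N\I J=k^2f^{-N}k^2f^N$ is conjugate to $w_N$, so $w_N\I$ has the same trace. Modulo $2$ both traces equal $c^4=t^4+1+t^{-4}$. Hence $w_N$ has eigenvalues $t^4,1,t^{-4}$, and $\|w_N^j\|^{1/j}\to|t|^4$ as $j\to\infty$. On the other hand $|w_N^j|=j(2N+4)$. A bound $\|w\|\ge C\lambda^{|w|}$ would give $\lambda^{2N+4}\le|t|^4$ for all $N$, which is impossible for $\lambda>1$.
\end{proof}

For odd $p$ we use the limits from Section~\ref{sec:matrices} again. Let $\ell\subset\PP^2(K)$ be the line $u_3=0$.

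\begin{lemma}[Filling a line]\label{lem:line}
The closure of every $H$-orbit in $\PP^2(K)$ contains $[e_1]$ and $[e_3]$. If $p$ is odd, then every non-empty closed $\widehat H$-invariant set $\Lambda\subseteq\PP^2(K)$ contains $\ell$.
\end{lemma}

\begin{proof}
Let $u\ne0$. If $u_1=0$, then the first coordinates of $k^{-2}u$ and $k^2u$ are $-au_2$ and $-a(cu_2+du_3)$, and these do not both vanish. So the orbit of $[u]$ has a point with non-zero first coordinate. Positive powers of $f^m$ move that point toward $[e_1]$. As $J$ normalizes $H$, the same holds for $[e_3]$.

The matrices $\Theta$ and $\Theta^2M\Theta$ are limits of scalar multiples of $\theta_N$ and $\theta_N^2M\theta_N$. They restrict to bijections of $\ell$, and hence map $\Lambda\cap\ell$ into itself. Give $\ell$ the coordinate $x=-au_2/(c^2u_1)$, so that $[e_1]$ is the point $0$. By \eqref{eq:unip}, the matrices $\Theta^2M\Theta$, $f^{\pm m}$ and $\Theta$ act as
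\[
x\mapsto x+1,\qquad x\mapsto t^{\mp m}x,\qquad x\mapsto\kappa/x,
\]
where
\[
\kappa=-ad/c^4=-t^{-2}+2t^{-3}+\cdots .
\]
The first and third maps have finite order, so $\Lambda\cap\ell$ is invariant under the group generated by all three. That group contains the translations by $\F_p[t^m,t^{-m}]$. Since $\Lambda$ is closed, we may adjoin all translations by the field $F=\F_p((t^{-m}))$. Call the enlarged group $G$, and let $O\subseteq\Lambda\cap\ell$ be the $G$-orbit of $0$.

We claim that $F(\kappa)=K$. The extension $K/F$ is totally ramified of degree $m$, and $\kappa$ has valuation $2$. Hence $[K:F(\kappa)]$ divides $2$. Suppose it equals $2$. As $p$ is odd, a continuous involution of $K$ then fixes $t^m$ and $\kappa$. It multiplies $t$ by a root of unity, necessarily by $-1$. This contradicts the term $2t^{-3}$ of $\kappa$, and proves the claim. Thus $1,\kappa,\dots,\kappa^{m-1}$ is an $F$-basis of $K$.

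For $y_1,\dots,y_m\in F$ of large absolute value, put
\[
x_m=y_m,\qquad x_i=y_i+\kappa/x_{i+1}\quad(1\le i<m).
\]
Then $x_1\in O$, and
\[
\frac{\partial x_1}{\partial y_i}=\frac{(-\kappa)^{i-1}}{(x_2\cdots x_i)^2}.
\]
As all $y_j$ tend to infinity, $x_j/y_j\to1$, so $(y_2\cdots y_i)^2\,\partial x_1/\partial y_i\to(-\kappa)^{i-1}$. At some point the $m$ partial derivatives therefore form an $F$-basis of $K$. By the inverse function theorem for $F$-analytic maps \cite[Part~II, Chapter~II]{Ser92}, the set $O$ has non-empty interior. Being an orbit, it is open, so it contains a neighborhood of $0$. Scaling by powers of $t^m$ gives $K\subseteq O$, and hence $\ell\subseteq\Lambda$.
\end{proof}

\begin{proposition}[Minimality]\label{prop:min}
If $p$ is odd, then every $H$-orbit in $\PP^2(K)$ is dense.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:line}, the orbits of $[e_1]$ and $[e_3]$ have the same closure $\Lambda$, and $\Lambda$ lies in every orbit closure. It is invariant under $J$, hence under $\widehat H$, and so it contains $\ell$. The lines contained in $\Lambda$ thus form a non-empty closed invariant subset $\Lambda^*$ of the dual plane.

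The action on the dual plane is by inverse transposes. Let $P=\diag(1,-a/d,1)$. Then $P$ commutes with $f$ and $J$, and $M^T=PMP\I$. So the inverse transposes of the elements of $\widehat H$ form the group $P\widehat HP\I$. Lemma~\ref{lem:line} now shows that $\Lambda^*$ contains a line of the dual plane, that is, all the lines through some point. These cover $\PP^2(K)$.
\end{proof}

\begin{proof}[Proof of part (C)]
For $\beta\le2$, combine Lemma~\ref{lem:sym} and the inclusion $H_{m,2}\le H_{m,1}$ with Propositions~\ref{prop:two} and~\ref{prop:min}. For $\beta\ge3$, the group is an undistorted free group by (A), and we show that the orbit of $[e_1]$ is not dense. Since $f$ fixes $[e_1]$, it is enough to consider words whose rightmost syllable is a power of $k$. For these $q_0=I$ in \eqref{eq:word}, so $we_1\in\Omega\cup s\Omega$. The image of $\Omega\cup s\Omega$ in $\PP^2(K)$ is closed. It misses $[e_2]$, because $e_2\notin\Omega$ and the vectors of $s\Omega$ have non-zero first coordinate.
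\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
We may replace $K$ by the subfield generated by $\tau$. If $\tau$ is transcendental, or is an algebraic number that is not a unit, then $|\tau|\ne1$ for some non-archimedean absolute value. Part (A) applies to $\tau$ or to $\tau\I$, and Lemma~\ref{lem:sym} gives the result. The same reasoning applies to an algebraic unit with a conjugate outside the annulus. There are no other cases, since non-zero algebraic elements in characteristic $p$ are roots of unity.

The remaining units of degree $D$ have minimal polynomials with bounded integer coefficients, so there are finitely many. By Dimitrov's theorem \cite{Dim19}, a non-zero algebraic integer of degree $D$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4D)}$. Since $2^{15/4}>13$, part (A) applies to that conjugate when $\beta\ge15D+2$.
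\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Part (A) and Corollary~\ref{cor:fields} show that (1) implies the other conditions. Suppose $\beta\le2$. Part (B) over $\R$ and $\C$, together with Lemma~\ref{lem:sym}, rules out (2) and (3). Part (B) over $\Q_2$ gives an algebraic non-unit at which the group has torsion, and this rules out (4). Part (C) with $p=2$ rules out (5).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:burau}]
Let $K$ be $\R$ or $\C$. By Proposition~\ref{prop:eigen} with $\mu=-1$ and Lemma~\ref{lem:sym}, there is a dense set of $\tau\in K$ at which some word in $f$ and $k$ has characteristic polynomial $x^3-1$. Characteristic polynomials are unchanged by conjugation over $\Q(t)$. So the Burau matrix of the corresponding braid, evaluated at $-\tau$, also has characteristic polynomial $x^3-1$ and therefore has order $3$. Since $B_4$ is torsion-free, the cube of this braid is a non-trivial element of the kernel at $-\tau$.
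\end{proof}

\end{document}
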